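\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\dH}{d_{\mathcal{H}}}
\newcommand{\ov}{\overline}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Stability and Sharp Observation Time for an Inverse Hyperbolic Problem with Unknown Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

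\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an unknown soft part of the boundary of a domain in $\R^n$ from one pair of lateral Cauchy data for an anisotropic wave equation with Lipschitz coefficients. For boundaries with $m>1$ derivatives we prove stability with modulus $|\log\varepsilon|^{-m}$, and we show that this modulus is optimal. For $C^{1,1}$ boundaries this replaces the unspecified exponent in a theorem of Vessella by $2$. The estimate holds for every observation time above the threshold imposed by the finite speed of propagation, provided that the input is nonnegative or that the two domains are known to be close. For inputs of arbitrary sign this threshold can fail, and we give an explicit sufficient time.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, part of whose boundary is an unknown soft obstacle. A wave is generated by a Dirichlet datum $\psi$ supported in the known part of the boundary:
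\begin{equation}\label{direct}
\begin{cases}
\partial_t^2u-Lu=0&\text{in }\Omega\times(-\infty,T),\\
u=\psi&\text{on }\partial\Omega\times(-\infty,T),\\
u=0&\text{for }t<0.
\end{cases}
\end{equation}
Here $L=\dv(A(x)\nabla\,\cdot)$, and $A$ is a known, symmetric, uniformly elliptic Lipschitz matrix. One measures the flux $A\nabla u\cdot\nu$ on an open piece $\Sigma$ of the known boundary until time $T$, and wishes to find $\Omega$.

Uniqueness is due to Isakov \cite{Is}. Vessella \cite[Theorem 3.2]{V1}, building on the elliptic theory of \cite{ABRV}, proved that if the fluxes of two $C^{1,1}$ domains differ by $\varepsilon$, then their Hausdorff distance satisfies
\begin{equation}\label{old}
\dH(\ov\Omega_1,\ov\Omega_2)\le C_\star|\log\varepsilon|^{-1/C_\star},
\end{equation}
provided that $T$ is sufficiently large. Both the exponent and the time are unspecified, and both depend on the oscillation of $\psi$. The optimality of the logarithmic rate was left open there.

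Logarithmic unique continuation for waves in optimal time has since been obtained by Bosi, Kurylev and Lassas \cite{BKL} and by Laurent and L\'eautaud \cite{LL}. Finite time data have been used to probe obstacles by Ikehata \cite{Ik}, with one wave, and by Oksanen \cite{Ok}, with the whole response operator. Exponential instability is known for elliptic obstacle problems \cite{DR}, and for the recovery of a potential in the shadow of a known obstacle \cite{BLOS}. We are not aware of an improvement of \eqref{old} itself.

In this paper we determine the optimal rate. If the boundaries have $m>1$ derivatives in the H\"older sense, so that $m=2$ means $C^{1,1}$, then
\begin{equation}\label{new}
\dH(\ov\Omega_1,\ov\Omega_2)\le C|\log\varepsilon|^{-m},
\end{equation}
and no smaller modulus is possible. The exponent does not depend on $n$, $A$ or $\psi$, although the wave may vanish to high order on the obstacle.

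We also identify the time that is needed. Let $a(x)$ be the time at which the wave reaches $x$, and $b(x)$ the travel time from $x$ to $\Sigma$. A point with $a(x)+b(x)>T$ is invisible. Conversely, among nearby domains every boundary point with $a(x)+b(x)<T$ is determined with the rate \eqref{new}, for every input. If $\psi\ge0$, then \eqref{new} holds for all $T>\max(a+b)$ without assuming that the domains are close. An example shows that this is false for some inputs of variable sign. For such inputs we give an explicit sufficient time, which is again optimal when the source is confined to $\Sigma$ and starts on all of $\Sigma$ at $t=0$.

The constant $C$ depends only on the a priori data, but it is obtained by compactness and is not explicit. Lipschitz boundaries ($m=1$) are not covered.

The proof has three ingredients.

\emph{(a) Propagation of smallness at unit speed.} We measure smallness by the decay rate of the Laplace transform in time, and show that this rate is $1$-Lipschitz in space. For solutions that start from rest, this is a quantitative form of Tataru's theorem \cite{Ta}, see also \cite{RZ}, in the spirit of \cite{BKL,LL}. We give a direct proof, valid for Lipschitz coefficients, which uses Robbiano's reduction to an elliptic equation by the FBI transform \cite{Ro}.

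\emph{(b) Doubling at the boundary.} We prove a polynomial lower bound for the wave immediately after its arrival. The argument is that of Lebeau \cite{Le} and Vessella \cite{V2}, adapted to $C^{1,\alpha}$ boundaries; the elliptic counterpart is in \cite{AE}. A three-annulus argument of the kind introduced by Simon \cite{Si} turns this bound into a doubling inequality on a fixed time interval.

\emph{(c) Blow-up of the difference of the two waves.} If the boundaries are at distance $r^m$, then at a suitable scale $R\ge r$ the difference of the waves is close to a nonzero harmonic function. A Carleman estimate with a weight adapted to all scales between $R$ and $1$ shows that this function vanishes if $R|\log\varepsilon|\to\infty$. This step gives the sharp exponent.

Section \ref{s:not} fixes the notation and Section \ref{s:main} states the results. Section \ref{s:prel} collects the preliminary estimates. Stability is proved in Section \ref{s:proof} and optimality in Section \ref{s:opt}. Two lemmas of Section \ref{s:prel} are proved in the Appendix.

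\section{Notation and Definitions}\label{s:not}

We write $x=(x',x_n)\in\R^n$ and $X=(x,y)\in\R^{n+1}$. Balls in $\R^{n-1}$, $\R^n$ and $\R^{n+1}$ are denoted by $B'_r$, $B_r$ and $\widetilde B_r$; the centre is the origin unless indicated. The outer unit normal is $\nu$.

Fix $m>1$ and write $m=l+\vartheta$ with $l$ an integer and $0<\vartheta\le1$. We put
\[
\cC^m=C^{l,\vartheta},\qquad \alpha=\min\{m-1,1/2\},\qquad\beta=\alpha/2.
\]

\begin{definition}
A bounded connected open set $\Omega$ is \emph{of class $\cC^m$ with constants $\rho_0,E$} if every boundary point can be taken to the origin by a rigid motion after which
\[
\Omega\cap B_{\rho_0}=\{x\in B_{\rho_0}:x_n>\phi(x')\},
\]
where $\phi(0)=|\nabla\phi(0)|=0$ and $\|\phi\|_{\cC^m(B'_{\rho_0})}\le E$.
\end{definition}

\begin{rem}\label{compact}
We use the standard compactness of this class, which follows from the Arzel\`a--Ascoli and implicit function theorems; compare \cite[Lemma 8.1]{ABRV}. A sequence of such domains of bounded volume has, after translations, a subsequence converging to a domain $\Omega$ of class $\cC^m$. Closures and boundaries converge in the Hausdorff distance. In charts of fixed size covering $\partial\Omega$, the domains are eventually epigraphs of functions that are bounded in $\cC^m$ and converge in $C^1$. Outside these charts they eventually coincide with $\Omega$.
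\end{rem}

\begin{definition}
Lengths of curves are measured in the metric $A^{-1}$. For an open set $O$ and $x,z\in\ov O$, the \emph{travel time} $d_O(z,x)\in[0,\infty]$ is the infimum of the lengths of curves from $z$ to $x$ that lie in $O$, except possibly for their endpoints.
\end{definition}

Where $\partial O$ is $C^1$, a curve in $\ov O$ can be pushed into $O$ with an arbitrarily small change of length. In particular, for a $\cC^m$ domain, $d_\Omega$ is continuous and may be computed with curves in $\ov\Omega$.

The letters $C,c$ denote positive constants that may vary. In arguments involving a sequence indexed by $k$, they are independent of $k$.

\section{The Inverse Problem: The Main Theorems}\label{s:main}

\noindent\emph{i) A priori information on the domains.}
The domains $\Omega_1,\Omega_2$ are of class $\cC^m$ with constants $\rho_0,E$, and $|\Omega_j|\le M$. They coincide near a compact set $\cN\subset\ov\Omega_1$, the known region:
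\[
\Omega_1\cap B_{\rho_0}(z)=\Omega_2\cap B_{\rho_0}(z)\qquad\text{for every }z\in\cN.
\]
The set $\Sigma\subset\cN\cap\partial\Omega_1$ is nonempty and relatively open in $\partial\Omega_1$.

\medskip\noindent\emph{ii) The boundary datum.}
The real function $\psi(z,t)$ is Lipschitz on $\partial\Omega_1\times(-\infty,T]$, is normalized by $\|\psi\|_{C^{0,1}}\le1$, and vanishes for $t\le0$ and for $z\notin\cN$. Extended by zero, it is also a datum on $\partial\Omega_2$.

\medskip\noindent\emph{iii) The matrix.}
$A$ is real and symmetric, with $\Lambda^{-1}I\le A\le\Lambda I$ and $|\nabla A|\le\Lambda$ in $\R^n$.

\medskip
Let $u_j$ solve \eqref{direct} in $\Omega_j$. We regard $u_j$ and its flux as distributions in $t$: convolution with a test function gives the energy solution for the convolved datum. The hypothesis on the measurements is
\begin{equation}\label{error}
\|A\nabla(u_1-u_2)\cdot\nu\|_{L^2(\Sigma\times(-\infty,T))}\le\varepsilon,\qquad 0<\varepsilon\le e^{-1}.
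\end{equation}
For $x\in\ov\Omega_1$ define the arrival time, the return time and the critical time by
\[
a(x)=\inf_{\psi(z,t)\ne0}\big(t+d_{\Omega_1}(z,x)\big),\qquad b(x)=d_{\Omega_1}(\Sigma,x),\qquad T_*=\max_{\ov\Omega_1}(a+b).
\]
To obtain uniform constants we need quantitative versions. For $0<\delta\le1$ let $\Sigma_\delta=\{z\in\Sigma:\partial\Omega_1\cap B_\delta(z)\subset\Sigma\}$ and
\[
a_\delta(x)=\inf_{|\psi(z,t)|\ge\delta}\big(t+d_{\Omega_1}(z,x)\big),\qquad b_\delta(x)=d_{\Omega_1}(\Sigma_\delta,x),
\]
with $\inf\emptyset=\infty$. If $\psi\not\equiv0$, Dini's theorem shows that $a_\delta\downarrow a$ and $b_\delta\downarrow b$ uniformly as $\delta\downarrow0$. We call $n,m,\rho_0,E,M,\Lambda,\delta,T$ the \emph{a priori data}.

\begin{theo}\label{global}
Assume i)--iii) and one of the following conditions.
\begin{itemize}
\item[(A)] $\psi\ge0$ and $T\ge\max_{\ov\Omega_1}(a_\delta+b_\delta)+\delta$.
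\item[(B)] Every $z$ with $\psi(z,\cdot)\not\equiv0$ is joined to $\Sigma_\delta$ by a curve in $\cN$ of length at most $\ell$, and
\[
T\ge\bar a+\min\{\bar a,D\}+\ell+\delta,\qquad\text{where }\bar a=\max_{\ov\Omega_1}a_\delta,\quad D=\max d_{\Omega_1}.
\]
\end{itemize}
Then \eqref{error} implies
\[
\dH(\ov\Omega_1,\ov\Omega_2)\le C|\log\varepsilon|^{-m},
\]
where $C$ depends only on the a priori data.
\end{theo}

For nearby domains there is a pointwise statement, valid for every $T$ and every input.

\begin{theo}\label{local}
There are $d_0,C>0$, depending only on the a priori data, such that the following holds. Assume i)--iii), \eqref{error} and $\dH(\ov\Omega_1,\ov\Omega_2)\le d_0$. Then
\[
\dist(x,\partial\Omega_2)\le C|\log\varepsilon|^{-m}
\]
at every $x\in\partial\Omega_1$ with $a_\delta(x)+b_\delta(x)\le T-\delta$.
\end{theo}

\begin{theo}[Optimality]\label{sharp}\
\begin{itemize}
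\item[(i)] Let $n\ge2$, $m>1$, $A=I$ and $T\ge10$. There is a sequence of configurations with fixed a priori data that satisfy (A), (B) and \eqref{error} with $\varepsilon=\varepsilon_k\to0$, and for which
\[
\dH(\ov\Omega_{1,k},\ov\Omega_{2,k})\ge c|\log\varepsilon_k|^{-m}.
\]
The inputs are bounded in $C^\infty$. There is also a single smooth input for which no exponent larger than $m$ is valid.
\item[(ii)] Let $x_0\in\ov\Omega_1\setminus\cN$ and $a(x_0)+b(x_0)>T$. There is a ball $B$ centred at $x_0$ such that every $\cC^m$ domain that coincides with $\Omega_1$ outside $\ov B$ gives the same flux on $\Sigma\times(-\infty,T)$.
\item[(iii)] For $n=3$ and $A=I$ there are smooth domains $\Omega_1\neq\Omega_2$, a smooth input of variable sign, a set $\Sigma$ and a time $T>T_*$ for which the two fluxes coincide on $\Sigma\times(-\infty,T)$.
\end{itemize}
\end{theo}

\begin{rem}
If $\psi\ge0$, condition (A) holds for small $\delta$ exactly when $T>T_*$. The same is true of (B), for inputs of any sign, if $\psi$ vanishes outside $\Sigma$ and its support contains $\Sigma\times\{0\}$. In that case $a=b$ and, after slightly enlarging $\cN$, we can take $\ell\to0$ as $\delta\to0$.
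\end{rem}

\begin{rem}[The setting of \cite{V1}]
There $m=2$, and $\Sigma$ lies in the connected set $\Gamma^{(a)}_{\rho_0}$ of accessible points at distance at least $\rho_0$ from the inaccessible boundary. We take $\psi$ supported in $\Gamma^{(a)}_{\rho_0}$. This is automatic for an interior obstacle; in general, the vanishing of $\psi$ near the inaccessible part is also used in \cite{V1}, when the boundary unique continuation estimate is applied.

Let $\cN$ be a small closed neighbourhood of $\Gamma^{(a)}_{\rho_0}$ in $\partial\Omega_1$, and decrease $\rho_0$ accordingly. A covering by charts bounds $D$ and $\ell$ in terms of $n,\rho_0,E,M,\Lambda$. The lower bound for $\sup_{t\le t_1}|\psi|$ assumed in \cite{V1} gives $\bar a\le t_1+D$, with $\delta$ controlled by the constants of that paper. So (B) holds for all $T\ge t_1+C$, with $C$ independent of $\psi$, and in particular for $T=\max\{2C,2t_1\}$. Thus \eqref{old} holds with the exponent $2$, the error being measured relative to the size of $\psi$.
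\end{rem}

\section{Preliminary results}\label{s:prel}

\subsection{Regularity and finite speed of propagation}\label{ss:reg}

Extend $\psi$ to $t>T$ as $\psi(z,T)(T+1-t)_+$, and solve \eqref{direct} for all times. Fix $\chi\in C^\infty(\R)$, positive on $(0,1)$ and zero elsewhere. \emph{From now on we replace $\psi$ and $u_j$ by their convolutions in time with $\chi$}, except in the definition of $a_\delta$. Nonnegativity of $\psi$ is preserved. By Titchmarsh's theorem on supports, so is the left endpoint of the support of each $\psi(z,\cdot)$, and hence so is $a$. Condition \eqref{error} gives
\begin{equation}\label{error2}
\sup_{t\le T}\|A\nabla(u_1-u_2)(\cdot,t)\cdot\nu\|_{L^2(\Sigma)}\le C\varepsilon.
\end{equation}
For some $\alpha_0>0$ and every $i\ge0$ we have
\begin{equation}\label{reg}
\sup_{t\in\R}\big(\|\partial_t^iu_j\|_{H^1(\Omega_j)}+\|\partial_t^iu_j\|_{C^{0,\alpha_0}(\ov\Omega_j)}\big)\le C_i .
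\end{equation}
Indeed, subtracting an extension of $\psi$ that is Lipschitz in $x$ leaves a source in $C_c^\infty(\R;H^{-1})$, so the $H^1$ bounds follow from the energy estimate. Since $L\partial_t^iu_j=\partial_t^{i+2}u_j$, finitely many applications of the $L^p$--$L^q$ estimates for the Dirichlet problem give $L^\infty$ bounds. Then \cite[Theorem 8.29]{GT} gives the H\"older bounds.

We shall use two further standard estimates. If $Lv=f$ in $\Omega\cap B_{2R}$ and $v=0$ on $\partial\Omega\cap B_{2R}$, then \cite[Theorem 8.32 and Corollary 8.36]{GT}
\begin{equation}\label{schauder}
\|v(R\,\cdot)\|_{C^{1,\alpha}(B_1\cap R^{-1}\Omega)}\le C\big(\sup|v|+R^2\sup|f|\big).
\end{equation}
Also, for $u=u_1$, $u_2$ or $u_1-u_2$, the Landau--Kolmogorov inequality on a half-line and \eqref{reg} give, for every $T_1$ and all integers $0\le i<J$,
\begin{equation}\label{LK}
\sup_{t\le T_1}|\partial_t^iu(x,t)|\le C_J\Big(\sup_{t\le T_1}|u(x,t)|\Big)^{1-i/J}.
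\end{equation}

\begin{lem}\label{speed}
Let $O$ be a bounded open set. Let $u\in C^\infty(\R;H^1(O)\cap C(\ov O))$ solve $\partial_t^2u=Lu$ and vanish for $t\le0$. Let $\theta$ be bounded and locally Lipschitz in $O$, with $A\nabla\theta\cdot\nabla\theta\le1$. Suppose that $u(x,t)=0$ whenever $x\in\partial O$ and $t<\limsup_{z\to x}\theta(z)$. Then $u(x,t)=0$ for $x\in O$ and $t\le\theta(x)$.
\end{lem}

\begin{proof}
Let $\Xi$ be smooth, with $\Xi=0$ on $(-\infty,0]$ and $\Xi'>0$ on $(0,\infty)$. For fixed $t$, the function $\Xi(\theta-t)\partial_tu\in H^1(O)$ is continuous and tends to zero at $\partial O$, so it belongs to $H_0^1(O)$. Using it as a test function, with $e=\frac12(|\partial_tu|^2+A\nabla u\cdot\nabla u)$, we get
\[
\frac d{dt}\int_O\Xi(\theta-t)e=-\int_O\Xi'(\theta-t)\big(e+\partial_tu\,A\nabla u\cdot\nabla\theta\big)\le0.
\]
Hence $e=0$ where $t<\theta$.
\end{proof}

\subsection{An elliptic Carleman estimate}

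We need the classical Carleman estimate with explicit dependence on a length scale $R$. In the next lemma, $\cO$ is an open subset of $\R^{n+1}$ or of the cylinder $\R\times S^n$, and $\nabla$, $\dv$ refer to the ambient metric. Moreover $\tA$ is a locally Lipschitz field of symmetric endomorphisms with $\Lambda^{-1}I\le\tA\le\Lambda I$, and $P=\dv(\tA\nabla\,\cdot)$.

\begin{lem}\label{carleman}
There is $c_0=c_0(n,\Lambda)>0$ with the following property. Let $K\ge1$, $0<\sigma<1$, $0<R\le1$ and $0\le c_*\le K$. Let $\varphi\in C^3(\ov\cO)$ and $0<\gamma\in C^1(\ov\cO)$, put $Y=\tA\nabla\varphi$, and assume that
\begin{gather}
K^{-1}\le|\nabla\varphi|\le K,\quad \gamma\le K/R,\quad |\nabla^2\varphi|+R|\nabla^3\varphi|+R|\nabla\gamma|\le K\gamma,\label{H1}\\
\begin{gathered}
\nabla^2\varphi(\tA\xi,\tA\xi)\ge-(1-\sigma)\gamma\,\tA\xi\cdot\xi\quad\text{for all }\xi,\\
\nabla^2\varphi(Y,Y)\ge(1+\sigma)\gamma\,Y\cdot\nabla\varphi,
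\end{gathered}\label{H2}\\
|\nabla\tA|\,|\nabla\varphi|\le c_0\sigma\gamma.\label{H3}
\end{gather}
Let $U\in C^1(\ov\cO)\cap H^2_{\rm loc}(\cO)$ have compact support, with $PU\in L^2$ and $U=0$ on $\partial\cO$. Where the support meets $\partial\cO$, assume that $\partial\cO$ is $C^1$ and $Y\cdot\nu\le0$. Then, with $C=C(n,\Lambda,K,\sigma)$,
\[
\lambda^3\int_\cO\gamma e^{2\lambda\varphi}|U|^2\le C\int_\cO e^{2\lambda\varphi}|(P-c_*)U|^2\qquad\text{for }\lambda\ge C/R.
\]
\end{lem}

\begin{proof}
See Subsection \ref{ss:carl}.
\end{proof}

In the applications $\tA=\operatorname{diag}(A,1)$, so that $P=L+\partial_y^2$ in $\R^{n+1}$.

\subsection{The Laplace and FBI transforms}

For a function $f$ that vanishes for $t<0$ and satisfies $|f(t)|\le Ce^t$, put
\[
\widehat f(s)=\int_0^\infty e^{-st}f(t)\,dt,\qquad
\cF_\lambda f(t+iy)=\sqrt{\frac\lambda{2\pi}}\int_\R e^{-\frac\lambda2(t+iy-t')^2}f(t')\,dt'.
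\]
Fubini's theorem gives
\begin{equation}\label{inversion}
e^{s^2/2\lambda}\widehat f(s)=\int_\R e^{-st}\cF_\lambda f(t)\,dt\qquad(s\ge2).
\end{equation}
If $\partial_t^2w=Lw$, then for each $t$ the function $U(x,y)=\cF_\lambda w(x,t+iy)$ solves $(L+\partial_y^2)U=0$.

\begin{lem}\label{FBI}
Let $f=0$ for $t<0$ and $|f(t)|\le e^t$. Let $T_0\ge1$, $\theta\le T_0$ and $0<\eta<1$, and suppose that $|\widehat f(s)|\le e^{-\theta s}$ for $2\le s\le S$. Then, for $1\le\lambda\le\eta S/(8T_0)$ and $t,y\in\R$,
\[
|\cF_\lambda f(t+iy)|\le C\sqrt\lambda\,e^{t_+}\exp\Big(\frac\lambda2\big[(1+\eta)y^2-(1-\eta)(\theta-t)_+^2\big]\Big),
\]
where $C$ depends only on $T_0$.
\end{lem}

\begin{proof}
See Subsection \ref{ss:FBI}.
\end{proof}

\subsection{Propagation of smallness at unit speed}

Let $A_k$ satisfy iii) and converge locally uniformly to $A$, let $L_k$ be the corresponding operators, and let $\mu_k\to\infty$. We call a sequence $(w_k)$ \emph{admissible} in an open set $O$ if the following holds on each $O'\Subset O$ for large $k$: the function $w_k$ is smooth in $t$ with values in $H^1(O')\cap C(\ov{O'})$, has norm at most $C(O')e^t$ in that space, vanishes for $t\le0$, and solves $\partial_t^2w_k=L_kw_k$.

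\begin{definition}
The \emph{index} $\tau(x)$ of $(w_k)$ at $x\in O$ is the supremum of the numbers $\theta$ for which there are a neighbourhood $\omega$ of $x$ and constants $C,\kappa>0$ such that, for large $k$,
\[
\sup_\omega|\widehat w_k(\cdot,s)|\le Ce^{-\theta s}\qquad\text{for }2\le s\le\kappa\mu_k.
\]
\end{definition}

The function $\tau:O\to[0,\infty]$ is lower semicontinuous. If $w_k\to w$ locally uniformly, then
\begin{equation}\label{vanish}
w(x,t)=0\qquad\text{for }t<\tau(x).
\end{equation}
To see this, let first $k\to\infty$ and then $\lambda\to\infty$ in Lemma \ref{FBI}.

\begin{prop}\label{index}
If $x_1,x_2$ lie in the same component of $O$, then $\tau(x_2)\le\tau(x_1)+d_O(x_1,x_2)$.
\end{prop}

\begin{proof}
We first claim that if a smooth function $\theta$ satisfies $\theta\le\tau$ near $x_0$ and $\theta(x_0)=\tau(x_0)=:\theta_0$, then
\begin{equation}\label{eikonal}
q:=A(x_0)\nabla\theta(x_0)\cdot\nabla\theta(x_0)\le1.
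\end{equation}
Suppose that $q>1$. After subtracting $|x-x_0|^2$ from $\theta$, we may assume that $\theta+|x-x_0|^2\le\tau$ near $x_0$. Choose constants $q_1,\gamma,\sigma$ with $1<q_1<(1-\sigma)\gamma<(1+\sigma)\gamma<q$. For $h>0$ put
\[
t_0=\theta_0-h,\qquad\varphi(x,y)=\tfrac12(\theta(x)-t_0)^2-\tfrac12q_1y^2.
\]
At $X_0=(x_0,0)$ we have
\[
\nabla\varphi=(h\nabla\theta,0),\qquad\nabla^2\varphi=\nabla\theta\otimes\nabla\theta-q_1e_y\otimes e_y+O(h).
\]
Fix $h$ small, and then $\varrho$ small. For large $k$, conditions \eqref{H1}--\eqref{H3} then hold for $L_k+\partial_y^2$ in $\widetilde B_{2\varrho}(X_0)$, with $R=1$. We may also assume that $\theta-t_0\ge h/2$ there.

Let $|t-t_0|\le\eta_1$ and $U(x,y)=\cF_\lambda w_k(x,t+iy)$. The definition of $\tau$, a finite covering and Lemma \ref{FBI} give $\kappa>0$ such that, for $1\le\lambda\le\kappa\mu_k$,
\[
|U(X)|\le C_{\eta_1}\exp\lambda\big(-\varphi(X)-c|X-X_0|^2+C\eta_1\big)\qquad\text{in }\widetilde B_{2\varrho}(X_0).
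\]
Here $c$ and $C$ do not depend on $\eta_1$. Interior estimates on balls of radius $1/\lambda$ give the same bound for $\lambda^{-1}\nabla U$ in $\widetilde B_\varrho(X_0)$ when $\lambda$ is large.

Apply Lemma \ref{carleman} to $U$ times a cutoff that is supported in $\widetilde B_\varrho(X_0)$ and equals $1$ in $\widetilde B_{\varrho/2}(X_0)$. For all sufficiently small $\eta_1$ we obtain
\[
\int_{\widetilde B_{\varrho/2}(X_0)}e^{2\lambda\varphi}|U|^2\le C_{\eta_1}e^{-4c_1\lambda},
\]
with $c_1>0$ independent of $\eta_1$. Fix such an $\eta_1$ with $h\eta_1\le c_1/2$. Since $\varphi(X_0)=h^2/2$, the local boundedness estimate gives, for $x$ in a fixed neighbourhood of $x_0$,
\begin{equation}\label{gain}
|\cF_\lambda w_k(x,t)|\le Ce^{-\lambda(h^2/2+c_1)}\qquad\text{if }|t-t_0|\le\eta_1.
\end{equation}

Now use \eqref{inversion} with $s=\lambda h$:
\[
e^{\theta_0s}\widehat w_k(x,s)=\int_\R e^{\lambda(h\zeta-h^2/2)}\cF_\lambda w_k(x,\theta_0-\zeta)\,d\zeta.
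\]
By \eqref{gain}, the interval $|\zeta-h|\le\eta_1$ contributes $O(e^{-c_1\lambda/2})$. On its complement we apply Lemma \ref{FBI} with $\theta_0-\eta$ in place of $\theta$, after shrinking $\kappa$ and the neighbourhood. If $\eta$ is small, then
\[
h\zeta-\tfrac12h^2-\tfrac12(1-\eta)(\zeta-\eta)_+^2\le-c_2(1+|\zeta|)\qquad\text{for }|\zeta-h|\ge\eta_1.
\]
So this part is exponentially small as well. Thus $|\widehat w_k(x,s)|\le Ce^{-(\theta_0+c_3)s}$ near $x_0$ for $C\le s\le h\kappa\mu_k$, and the bound is trivial for bounded $s$. This contradicts $\tau(x_0)=\theta_0$, and \eqref{eikonal} follows.

Next fix $\eta>0$ and $x_2\in O$, and let $\|\cdot\|$ be the norm defined by $A(x_2)^{-1}$. Take a smooth function $\Psi$ on $[0,2\varrho)$ such that $\Psi(s)=(1+\eta)s$ for $s\le\varrho$, $\Psi'\ge1+\eta$, and $\Psi\to\infty$ at $2\varrho$. If $\varrho$ is small, locally uniformly in $x_2$, then \eqref{eikonal} prevents $\tau(x)+\Psi(\|x-x_2\|)$ from having a finite minimum at any $x\ne x_2$. By lower semicontinuity,
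\[
\tau(x_2)\le\tau(x_1)+(1+\eta)\|x_1-x_2\|\qquad\text{if }\|x_1-x_2\|\le\varrho.
\]
Sum these inequalities along a curve, and let $\eta\to0$.
\end{proof}

\begin{cor}\label{arrival}
Let $u$ be the smoothed solution in a $\cC^m$ domain $\Omega$, and let $a$ be its arrival time.
\begin{itemize}
\item[(i)] $u(x,t)=0$ for $t\le a(x)$.
\item[(ii)] If $\omega\subset\Omega$ is open and $u=0$ in $\omega\times(-\infty,\theta)$, then $a\ge\theta$ on $\ov\omega$.
\item[(iii)] If $\psi\ge0$, $x\in\Omega$ and $u(x,t)=0$ for $t<\theta$, then $a(x)\ge\theta$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) is Lemma \ref{speed} with $\theta=a$.

In (ii), the constant sequence $w_k=u$ has index at least $\theta$ at each $x\in\omega$. By Proposition \ref{index}, \eqref{vanish} and continuity, $u(z,t)=0$ for $z\in\ov\Omega$ and $t<\theta-d_\Omega(z,x)$. Taking $z\in\partial\Omega$ gives $a(x)\ge\theta$.

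In (iii), $\widehat u(\cdot,s)$ solves $(L-s^2)\widehat u=0$ and is nonnegative by the maximum principle. Harnack's inequality along a chain of balls of radius $c/s$ gives, for $z$ near $x$ and $s\ge2$,
\[
0\le\widehat u(z,s)\le Ce^{Cs|z-x|}\widehat u(x,s)\le Ce^{-(\theta-C|z-x|)s}.
\]
So the index at $x$ is at least $\theta$, and we conclude as in (ii).
\end{proof}

\section{Proof of the Main Theorems}\label{s:proof}

We prove Theorems \ref{global} and \ref{local} by contradiction. In both cases we shall have a sequence of configurations $(A_k,\Omega_{1,k},\Omega_{2,k},\cN_k,\Sigma_k,\psi_k)$ with the same a priori data, with $a_{\delta,k}$ and $b_{\delta,k}$ finite, and with
\[
\mu_k:=|\log\varepsilon_k|\to\infty.
\]
After translating and passing to a subsequence, $A_k\to A$ and $\Omega_{j,k}\to\Omega_j$. The sets $\cN_k$ and $\ov{(\Sigma_k)_\delta}$ converge to compact sets $\cN\supset\Sigma^0$, and Lipschitz extensions of the data converge uniformly. By \eqref{reg}, the smoothed solutions $u_{j,k}$ converge, uniformly up to the boundary for bounded times, to the smoothed solutions $u_j$ of the limit problems. The limit domains coincide near $\cN$.

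Let $a_j$ be the arrival time in $\Omega_j$, and put
\[
G=\Omega_1\cap\Omega_2,\quad b=d_{\Omega_1}(\Sigma^0,\cdot),\quad b_G=d_G(\Sigma^0,\cdot),\quad w_k=u_{1,k}-u_{2,k}.
\]
Length is lower semicontinuous, and the inequality $|\psi_k|\ge\delta$ for the unsmoothed data passes to the limit. Hence, if $\ov\Omega_{1,k}\ni x_k\to x$,
\begin{equation}\label{lsc}
a_1(x)\le\liminf a_{\delta,k}(x_k),\qquad b(x)\le\liminf b_{\delta,k}(x_k).
\end{equation}

Step 1 bounds $w_k$ from above in the interior, and Step 2 bounds $u_{j,k}$ from below near the boundary. Step 3 proves Theorem \ref{local}. Step 4 shows that $\Omega_1=\Omega_2$ under (A) or (B), and deduces Theorem \ref{global}. All statements are for large $k$. We shall use affine changes of variables that converge along a subsequence; these only change the constants.

\subsection{Step 1}

\begin{prop}\label{cauchy}
The index of $(w_k)$ satisfies $\tau\ge T-b_G$ in $G$. In particular, $u_1(x,t)=u_2(x,t)$ for $x\in\ov G$ and $t<T-b_G(x)$.
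\end{prop}

\begin{proof}
Let $z\in\Sigma^0$, and let $B$ be the ball with centre $z$ and radius $\min\{\delta,\rho_0\}/4$. Extend $w_k$ by zero to $B$. Then
\[
(\partial_t^2-L_k)w_k=f_k\,dS\quad\text{in }B,\qquad f_k=A_k\nabla w_k\cdot\nu\ \text{ on }B\cap\partial\Omega_{1,k}.
\]
By \eqref{reg} and \eqref{schauder}, all time derivatives of $f_k$ are bounded. Let $v_k$ solve the same equation in $B$, with $v_k=0$ on $\partial B$ and for $t\le0$. The trace and energy inequalities give $\|\partial_t^iv_k\|_{H^1(B)}\le C_i(1+t)$ for $t\ge0$. By interior elliptic estimates, $(w_k-v_k)$ is admissible in $B$, and $(v_k)$ is admissible in $B\setminus\partial\Omega_1$.

Since $(s^2-L_k)\widehat v_k=\widehat f_k\,dS$, inequality \eqref{error2} gives
\[
\|\widehat v_k(\cdot,s)\|_{H^1(B)}\le C(\varepsilon_k+e^{-Ts})\le Ce^{-Ts}\qquad\text{for }2\le s\le\mu_k/T.
\]
Away from $\partial\Omega_{1,k}$, the function $|\widehat v_k|$ is a subsolution for $L_k$, so it is locally bounded by its $L^2$ norm. Thus $(v_k)$ has index at least $T$ in $B\setminus\partial\Omega_1$.

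It follows that $(w_k-v_k)$ has index at least $T$ in $B\setminus\ov\Omega_1$. By Proposition \ref{index}, its index is at least $T-C|x-z|$ throughout $B$. Adding $v_k$, we obtain $\tau(x)\ge T-C|x-z|$ in $B\cap\Omega_1$. Proposition \ref{index} in $G$ now gives $\tau\ge T-d_G(z,\cdot)$. The last assertion follows from \eqref{vanish} and continuity.
\end{proof}

\subsection{Step 2}

\begin{prop}\label{doubling}
Let $j\in\{1,2\}$, and let $x_k\in\partial\Omega_{j,k}$ converge to $x_\infty$, with $\dist(x_k,\cN_k)\ge\rho_0/2$. Let $T_1>a_j(x_\infty)$, and put
\[
W(R)=\sup\{|u_{j,k}(x,t)|:x\in\Omega_{j,k}\cap B_R(x_k),\ t\le T_1\}.
\]
There are $N\ge1$ and $c,C>0$, independent of $k$, such that
\begin{equation}\label{Wbounds}
W(R)\ge cR^N,\qquad W(R')\le C(R'/R)^NW(R)\qquad(0<R\le R'\le1).
\end{equation}
\end{prop}

\begin{proof}
Write $u=u_{j,k}$ and $\Omega=\Omega_{j,k}$. We may assume that $x_k=0$, $A_k(0)=I$ and $\nu(0)=-e_n$. Near the origin, $u$ vanishes on $\partial\Omega$.

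\emph{A singular weight.} Let
\[
\varphi(X)=-\log|X|+|X|^\beta+K_0x_n|X|^{\alpha-1}.
\]
On $\partial\Omega\times\R$ we have $\nu=-e_n+O(|X|^\alpha)$ and $\tA X\cdot\nu=O(|X|^{1+\alpha})$. Therefore
\[
\tA\nabla\varphi\cdot\nu\le\big(C-K_0+CK_0|X|^\alpha\big)|X|^{\alpha-1},
\]
which is negative near the origin if $K_0$ is fixed large.

Pass to the cylinder by writing $X=e^{-s}\omega$, $\omega\in S^n$. This conformal change preserves the sign above. On the cylinder, $|\tA-I|+|\nabla\tA|\le Ce^{-s}$ and $\varphi=s+e^{-\beta s}+K_0e^{-\alpha s}\omega_n$. With $\gamma=\frac12\beta^2e^{-\beta s}$ we have, as $s\to\infty$,
\[
\nabla\varphi=\partial_s+o(1),\qquad\nabla^2\varphi=2\gamma\,ds^2+o(\gamma).
\]
So \eqref{H1}--\eqref{H3} hold for large $s$, with $R=1$ and $\sigma=1/2$. If $P_{\rm cyl}$ denotes the operator on the cylinder, then
\[
|X|^{\frac{n+3}2}PU=\Big(P_{\rm cyl}-\frac{(n-1)^2}4+O(|X|)\Big)\big(|X|^{\frac{n-1}2}U\big).
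\]
We apply Lemma \ref{carleman} with $\lambda=J$ and absorb the $O(|X|)$ term. In Euclidean variables this gives
\[
\int|X|^{\beta-2}e^{2J\varphi}|U|^2\le C\int|X|^2e^{2J\varphi}|PU|^2.
\]
In particular, there is $\rho_*>0$ such that, for large $J$,
\begin{equation}\label{singular}
\int_{\Omega\times\R}|X|^{-2J}|U|^2\le C^J\int_{\Omega\times\R}|X|^{-2J}|PU|^2
\end{equation}
whenever $U$ is as in Lemma \ref{carleman} and is supported in $0<|X|<\rho_*$.

\emph{The lower bound.} Fix $\delta_1>0$ with $a_j(x_\infty)<T_1-\delta_1$, and let $t_0\le T_1-\delta_1$. For even $J$, let $\chi_J$ be the $J$-fold convolution of the uniform probability density on $[-\delta_1/J,\delta_1/J]$. It is supported in $[-\delta_1,\delta_1]$ and has variance $O(1/J)$. For $l\le J$, its $l$th derivative has total mass at most $(J/\delta_1)^l$. Put
\[
V(x,y)=\sum_{0\le l\le J,\ l\text{ even}}\frac{(iy)^l}{l!}\,\partial_t^l(\chi_J*u)(x,t_0).
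\]
The sum defining $PV$ telescopes to $\frac{(iy)^J}{J!}\partial_t^J(\chi_J*\partial_t^2u)(x,t_0)$. Hence
\[
|PV|\le C\Big(\frac{e|y|}{\delta_1}\Big)^J,\qquad
|V|+|\nabla V|\le Ce^{J|y|/\delta_1}\sup_{t\le T_1}\big(|u|+|\nabla_{x,t}u|\big)(x,t).
\]
By \eqref{schauder} and \eqref{LK}, the last supremum is at most $Cr^{-1}W(4r)^{1/2}$ in $B_{2r}\cap\Omega$. Apply \eqref{singular} to $V$ times a radial cutoff that is supported in $r<|X|<\rho_*$ and equals $1$ for $2r\le|X|\le\rho_*/2$. For $\varrho\le\rho_*/2$ we obtain
\begin{equation}\label{Vbound}
\int_{(\Omega\times\R)\cap\{2r<|X|<\varrho\}}V^2\le(C_0\varrho^2)^J\big(1+r^{-2J-6}W(4r)\big),
\end{equation}
where $C_0$ is independent of $J,r,\varrho,t_0$ and $k$.

Fix $\varrho$ with $C_0\varrho^2\le1/2$ and $e\varrho/\delta_1\le1/2$. By Corollary \ref{arrival}(ii), there are $x_*\in\Omega_j\cap B_\varrho$ and $t_0\le T_1-\delta_1$ at which the limit solution satisfies $u_j(x_*,t_0)\ne0$. Fix a ball $B^*\Subset(\Omega_j\times\R)\cap\widetilde B_\varrho$ centred at $(x_*,0)$. We have $|V(x_*,0)-u(x_*,t_0)|\le CJ^{-1/2}$, and $|PV|\le C2^{-J}$ in $B^*$. By the local boundedness estimate, $\int_{B^*}V^2\ge c>0$ for all large $J$ and $k$, with $c$ independent of both. Fixing $J$ large in \eqref{Vbound}, we conclude that
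\begin{equation}\label{poly}
W(R)\ge cR^{N_0}\qquad(0<R\le1),\qquad N_0=2J+6.
\end{equation}

\emph{Doubling.} Let $N=N_0+\frac12$ and $g(R)=R^{-N}W(R)$. Suppose that $Q\ge2$ and that $v$ is harmonic in $B_Q$, with $|v|\le Q^N$ there and $|v|\le Q^{-N}$ in $B_{1/Q}$. Its Taylor coefficients of degree at most $N_0$ are then $O(Q^{-1/2})$, and so is the remainder in $B_1$. Fix $Q$ so large that these bounds force $\sup_{B_1}|v|<1/2$.

We claim that there is $R_0>0$ such that
\begin{equation}\label{three}
g(R)<\max\{g(R/Q),g(QR)\}\qquad(0<R\le R_0).
\end{equation}
Otherwise \eqref{three} fails along a sequence of indices $k$ and radii $R\to0$. Choose $t\le T_1$ so that $v(x)=u(Rx,t)/W(R)$ has supremum at least $1/2$ in modulus on $B_1$. Then $|v|\le Q^N$ on $B_Q$ and $|v|\le Q^{-N}$ on $B_{1/Q}$. By \eqref{LK} and \eqref{poly}, on $B_Q$,
\[
|\dv(A_k(Rx)\nabla v)|\le CR^2W(R)^{-1/N}\le CR.
\]
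By \eqref{schauder}, a subsequence converges, up to the flat boundary, to a harmonic function in $B_Q\cap\{x_n>0\}$ that vanishes for $x_n=0$. Its odd extension contradicts the choice of $Q$.

By \eqref{poly}, $g(R)\to\infty$ as $R\to0$, uniformly in $k$, while $g(R_0)\le C$. So $g(R_0Q^{-l-1})>g(R_0Q^{-l})$ for some $l$ bounded independently of $k$. By \eqref{three}, the same holds for every larger $l$. This proves the second inequality in \eqref{Wbounds} when $R'$ is below a fixed radius. For larger $R'$ it follows from \eqref{poly}.
\end{proof}

\subsection{Step 3}

We prove Theorem \ref{local}. If it is false, there are configurations and points $x_k\in\partial\Omega_{1,k}$ such that $\dH(\ov\Omega_{1,k},\ov\Omega_{2,k})\to0$ and
\[
a_{\delta,k}(x_k)+b_{\delta,k}(x_k)\le T-\delta,\qquad\mu_k^m\dist(x_k,\partial\Omega_{2,k})\to\infty.
\]
Then $\mu_k\to\infty$, and the two limit domains coincide. Since $x_k\notin\partial\Omega_{2,k}$, we have $\dist(x_k,\cN_k)\ge\rho_0$. Let $x_k\to x_\infty$ and $T_1=a_1(x_\infty)+\delta/2$. By \eqref{lsc} and Proposition \ref{cauchy},
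\begin{equation}\label{margin}
\tau(x)>T_1+\delta/4\qquad\text{for }x\in\Omega_1\text{ near }x_\infty.
\end{equation}

For the rest of this step we drop the index $k$, so that $u_j$, $w$, $\Omega_j$, $G=\Omega_1\cap\Omega_2$ and $\mu$ refer to the $k$th configuration. After an affine change of variables, $x_k=0$ and $A(0)=I$, and $\Omega_j=\{x_n>\phi_j(x')\}$ in a fixed ball $B_{20\rho_1}$. Here $\|\phi_j\|_{\cC^m}\le C$, $\phi_1(0)=|\nabla\phi_1(0)|=0$, and $h=\phi_2-\phi_1$ tends to zero uniformly.

Let $r$ be the largest number in $(0,20\rho_1]$ with $\sup_{B'_r}|h|\ge r^m$. Then $r\to0$ and $r^m\ge|h(0)|$. Therefore
\begin{equation}\label{r}
\mu r\to\infty,\qquad\sup_{B'_r}|h|=r^m,\qquad\sup_{B'_R}|h|\le R^m\quad(r\le R\le20\rho_1).
\end{equation}
Interpolating between this bound and the bound on the top seminorm of $h$ gives
\begin{equation}\label{hscaled}
\|h(R\,\cdot)\|_{\cC^m(B'_4)}\le CR^m\qquad(r\le R\le\rho_1).
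\end{equation}
Put
\[
W(R)=\max_{j=1,2}\ \sup_{(\Omega_j\cap B_R)\times(-\infty,T_1]}|u_j|,\qquad
Z(R)=\sup_{(G\cap B_R)\times(-\infty,T_1]}|w|.
\]
We apply Proposition \ref{doubling} at $0\in\partial\Omega_1$ and at $h(0)e_n\in\partial\Omega_2$. Since $|h(0)|=o(r)$, it follows that $W$ satisfies \eqref{Wbounds} for $R\ge r$. Together with \eqref{schauder} and \eqref{LK}, this gives
\begin{equation}\label{uscaled}
\|u_j(R\,\cdot,t)\|_{C^{1,\alpha}(B_4\cap R^{-1}\Omega_j)}\le CW(R)\qquad(r\le R\le\rho_1,\ t\le T_1).
\end{equation}
Finally, since $u_j=0$ on $\partial\Omega_j$, the trace of $w$ at the point $(x',\max_j\phi_j(x'))$ of $\partial G$ is
\begin{equation}\label{trace}
h_+\int_0^1\partial_nu_1(x',\phi_1+sh_+,t)\,ds-h_-\int_0^1\partial_nu_2(x',\phi_2+sh_-,t)\,ds,
\end{equation}
where $h_\pm=\max\{\pm h,0\}$.

\medskip\noindent\textbf{A lower bound for the difference.} We claim that
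\begin{equation}\label{Zlower}
Z(2r)\ge c\,r^{m-1}W(r).
\end{equation}
Suppose instead that $Z(2r)=o(r^{m-1}W(r))$ along a subsequence. Choose $t\le T_1$ at which $W(r)$ is attained up to a factor $2$. By \eqref{uscaled}, along a further subsequence, the functions $u_j(r\,\cdot,t)/W(r)$ converge in $C^1$ up to the boundary. Their limits $q_j$ are harmonic in $B_4\cap\{x_n>0\}$, vanish for $x_n=0$, and are not both zero. By \eqref{r} and \eqref{hscaled}, we may assume that $r^{-m}h(r\,\cdot)$ converges uniformly to a continuous function $p$ with $\sup_{B'_1}|p|=1$.

Since $Z(2r)=o(W(r))$, we have $q_1=q_2$. Dividing \eqref{trace} by $r^{m-1}W(r)$ gives $p\,\partial_nq_1(\cdot,0)=0$ in $B'_1$. So $q_1$ has zero Cauchy data on an open subset of the hyperplane, and $q_1=q_2=0$. This contradiction proves \eqref{Zlower}.

\medskip\noindent\textbf{Choice of the scale.} Let $N'=N+m$. Choose $R\in[2r,\rho_1]$ at which $R^{-N'}Z(R)$ is at least half of its supremum over this interval. By \eqref{Zlower} and \eqref{Wbounds},
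\begin{equation}\label{ZR}
Z(R)\ge c\,\frac Rr\,R^{m-1}W(R)\ge c\,\frac{R^{N'}}r .
\end{equation}
Since $Z$ is bounded, we obtain
\begin{equation}\label{scale}
R\to0,\qquad\mu R\to\infty,\qquad Z(R)\ge R^{N'}\ge\mu^{-N'}.
\end{equation}
The choice of $R$ also gives
\begin{equation}\label{growth}
\sup_{t\le T_1}|w(x,t)|\le H(x):=2Z(R)(1+|x|/R)^{N'}\qquad(x\in G\cap B_{\rho_1}).
\end{equation}

Choose $t_k\in(0,T_1]$ so that $v(x)=w(Rx,t_k)/Z(R)$ satisfies $\sup_{B_1\cap R^{-1}G}|v|\ge1/2$. In $B_3\cap R^{-1}G$, the function $v$ is bounded, and $\dv(A(Rx)\nabla v)\to0$ uniformly by \eqref{LK} and \eqref{scale}. By \eqref{hscaled}--\eqref{trace} and \eqref{ZR}, its trace on $B_3\cap\partial(R^{-1}G)$ has $C^{0,\alpha}$ norm at most $CR^{m-1}W(R)/Z(R)\le C$.

The sets $R^{-1}G$ are uniformly Lipschitz and converge to a half-space. The interior and boundary H\"older estimates \cite[Theorems 8.24 and 8.27]{GT} therefore make the functions $v$ equicontinuous up to the boundary in $B_2$. Along a subsequence,
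\begin{equation}\label{nonzero}
v\to v_\infty,\qquad v_\infty\not\equiv0\text{ is harmonic in }B_2\cap\{x_n>0\}.
\end{equation}
We shall show that $v_\infty$ vanishes near $e_n$.

\medskip\noindent\textbf{The FBI transform.} Let $\lambda=\kappa\mu$, where $\kappa>0$ will be fixed below, and let $U(x,y)=\cF_\lambda w(x,t_k+iy)$. Fix an integer $J>2N'$. Taylor's formula, \eqref{reg}, \eqref{LK} and \eqref{growth} give
\[
|w(x,t_k+s)-w(x,t_k)|\le C\sum_{l=1}^JH(x)^{1-l/J}|s|^l\qquad(s\in\R).
\]
By \eqref{scale}, $H^{1/J}\sqrt\lambda\to\infty$ uniformly. Integrating against the Gaussian, we get, uniformly for $x\in G\cap B_{\rho_1}$,
\begin{equation}\label{Ubound}
|U(x,y)|\le2H(x)e^{\lambda y^2/2},\qquad U(x,0)-w(x,t_k)=o(H(x)).
\end{equation}

\medskip\noindent\textbf{The weight.} Write $\jb X=(R^2+|X|^2)^{1/2}$, and likewise for scalars. Put
\[
\gamma(s)=\jb s^{\beta-1}+R^{1/2}\jb s^{-3/2},\qquad
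g(X)=\eta\big(\jb X^{1+\beta}+R^{1/2}\jb X^{1/2}\big).
\]
Define $\Phi$ on $[0,1]$ by $\Phi''=2\gamma$, $\Phi(0)=0$ and $\Phi'(0)=1$. The integral $\int_0^1\gamma$ is bounded independently of $R$, so $1\le\Phi'\le C_1$. Let
\[
\varphi(X)=\Phi(x_n)-g(X),\qquad\cO=\{X:|X|<\rho,\ x_n>g(X)/(4C_1)\}.
\]
We fix first $\eta$ and then $\rho<\rho_1/2$, both small and independent of $k$. For large $k$ we have $R<\rho/4$.

With $\gamma=\gamma(x_n)$, the following bounds hold in $\cO$:
\[
(2\rho)^{\beta-1}\le\gamma\le\frac2R,\quad R|\gamma'|\le C\gamma,\quad|\nabla g|\le C\eta,\quad|\nabla^2g|+R|\nabla^3g|\le C\eta\gamma.
\]
Thus $\nabla\varphi=\Phi'e_n+O(\eta)$ and $\nabla^2\varphi=2\gamma\,e_n\otimes e_n+O(\eta\gamma)$, while $\tA=I+O(\rho)$. Hence \eqref{H1}--\eqref{H3} hold with $\sigma=1/2$ and with $K$ independent of $k$.

Since $\beta<\alpha$, by \eqref{r} we may also assume that, for $|X|\le\rho$,
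\begin{equation}\label{inside}
\max_j\phi_j(x')\le C\jb X^{1+\alpha}\le\frac{g(X)}{8C_1},\qquad\jb X^2\le\frac{g(X)}4 .
\end{equation}
So a point $X\in\cO$ lies in $G\times\R$, at distance at least $cg(X)\ge c\eta R$ from its boundary.

Let $\zeta=\zeta_1(x_n/g)\zeta_2(|X|/\rho)$, where $\zeta_1$ increases smoothly from $0$ to $1$ on $[1/(3C_1),1/(2C_1)]$, and $\zeta_2$ decreases smoothly from $1$ to $0$ on $[1/2,3/4]$. Then $\zeta\in C_c^\infty(\cO)$ and $R|\nabla\zeta|+R^2|\nabla^2\zeta|\le C$. Since $PU=0$, the function $P(\zeta U)$ is supported in the union of
\[
\cO_1=\cO\cap\{x_n\le g/(2C_1)\}\qquad\text{and}\qquad\cO_2=\cO\cap\{|X|\ge\rho/2\}.
\]

In $\cO_1$ we have $\varphi\le-g/2$. By \eqref{Ubound} and interior estimates on balls of radius $cR$,
\[
|U|+R|\nabla U|\le CZ(R)(\jb X/R)^{N'}e^{\lambda\jb X^2}.
\]
For large $k$ we have $\lambda R\ge1$, and so $\lambda g\ge\eta(\jb X/R)^{1/2}$. Using \eqref{inside}, we get
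\[
\int_{\cO_1}e^{2\lambda\varphi}|P(\zeta U)|^2\le\frac{CZ(R)^2}{R^4}\int_{\R^{n+1}}\Big(\frac{\jb X}R\Big)^{2N'}e^{-\lambda g/2}\,dX\le CR^{n-3}Z(R)^2.
\]

For $(x,y)\in\cO_2$, the point $x$ stays in a fixed compact subset of the limit domain, on which \eqref{margin} holds if $\rho$ is small. Cover this set by finitely many neighbourhoods from the definition of the index, and apply Lemma \ref{FBI} with $\theta=T_1+\delta/4$ and with its parameter $\eta$ equal to $1/2$. This fixes $\kappa>0$ and gives
\[
|U|+|\nabla U|\le C\lambda^{3/2}e^{\lambda(\rho^2-\delta^2/64)}\qquad\text{in }\cO_2.
\]
The number $\delta^2/64$ does not depend on $\rho$, and $\varphi\le C_1\rho$. So, if $\rho$ was chosen small enough, \eqref{scale} gives
\[
\int_{\cO_2}e^{2\lambda\varphi}|P(\zeta U)|^2\le CR^{-4}e^{-c\lambda}\le R^{n-3}Z(R)^2.
\]

In $B^*=\widetilde B_{R/2}((Re_n,0))$ we have $g\le C\eta R$. Hence $\zeta=1$, $\varphi\ge0$ and $\gamma\ge c/R$ there, if $\eta$ was chosen small enough. Lemma \ref{carleman} yields
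\[
R^{-n-1}\int_{B^*}|U|^2\le C(\lambda R)^{-3}Z(R)^2=o(Z(R)^2).
\]
By local boundedness and \eqref{Ubound}, $v\to0$ in $B_{1/4}(e_n)$. This contradicts \eqref{nonzero} and proves Theorem \ref{local}.\hfill$\square$

\subsection{Step 4}

We prove Theorem \ref{global}. If it is false, there is a sequence of configurations, all satisfying (A) or all satisfying (B), such that
\begin{equation}\label{contra}
\mu_k^m\,\dH(\ov\Omega_{1,k},\ov\Omega_{2,k})\to\infty.
\end{equation}
Then $\mu_k\to\infty$. Symbols without $k$ again denote the limit configuration. We first show that $\Omega_1=\Omega_2$. Otherwise, since the two domains are connected and intersect, at least one of the sets
\[
S_1=\Omega_1\cap\partial\Omega_2,\qquad S_2=\Omega_2\cap\partial\Omega_1
\]
is nonempty. Both lie in $\partial G\setminus\cN$. A curve that starts in $\cN$ and runs in $\Omega_j$ either stays in $G$ or first leaves $G$ at a point of $S_j$.

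\medskip\noindent\textbf{Case (A).} By \eqref{lsc}, $a_1+b\le T-\delta$ in $\ov\Omega_1$. Join $\Sigma^0$ to a point $x_0\in S_1\cup S_2$ by a curve in $\Omega_1$ of length less than $b(x_0)+\delta/2$. Let $x_1\in S_1\cup S_2$ be its first exit point from $G$. At each point $x$ of the arc up to $x_1$ we have $b_G(x)<b(x)+\delta/2$, and hence
\[
T-b_G(x)>a_1(x)+\delta/2.
\]
By Proposition \ref{cauchy}, $u_1$ and $u_2$ coincide near each interior point $x$ of the arc until a time later than $a_1(x)$. Corollary \ref{arrival}(i) and (ii) give $a_1=a_2$ at these points, and by continuity also at $x_1$.

Let $x_1\in S_j$. The other solution vanishes at $x_1$, so $u_j(x_1,t)=0$ for $t<a_j(x_1)+\delta/2$. As $x_1\in\Omega_j$, this contradicts Corollary \ref{arrival}(iii).

\medskip\noindent\textbf{Case (B).} We may assume that the numbers $\bar a_k,D_k,\ell_k$ converge to $\bar a,D,\ell$. Let $t_0\ge0$ be the first time in the support of $\psi$, and put
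\[
a_G(x)=\inf_{\psi(z,t)\ne0}\big(t+d_G(z,x)\big)\quad(x\in\ov G),\qquad t_*=\inf_{S_1\cup S_2}a_G.
\]
Following curves up to their first exit from $G$, we find
\begin{equation}\label{aG}
t_*\le\max a_1\le\min\{\bar a,t_0+D\},\qquad a_j\ge\min\{a_G,t_*\}\ \text{ in }G.
\end{equation}
The curves in (B) pass to the limit and can be pushed into $G$. Hence $b_G\le a_G-t_0+\ell$ in $G$. By \eqref{aG} and (B), we also have $2t_*-t_0+\ell\le T-\delta$.

Let $\eta=\delta/10$ and $G_l=\{x\in G:a_G(x)<t_*+l\eta\}$. Then $T-b_G>t_*+4\eta$ in $G_4$, so $u_1=u_2$ in $\ov G_4$ for $t\le t_*+4\eta$. Every point of $\partial G$ belongs to $\partial\Omega_1$ or to $\partial\Omega_2$. Therefore, with $\psi=0$ outside $\cN$,
\begin{equation}\label{bdry}
u_1=u_2=\psi\qquad\text{on }(\partial G\cap\ov G_4)\times(-\infty,t_*+4\eta].
\end{equation}
We also note that
\begin{equation}\label{source}
\psi(x,t)\ne0\ \Longrightarrow\ G=\Omega_1=\Omega_2\text{ near }x,\text{ and }\limsup_{G\ni z\to x}a_G(z)\le t.
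\end{equation}

Apply Lemma \ref{speed} to $u_j$ with
\[
O=\{x\in G:t_*<a_G<t_*+4\eta\},\qquad\theta=\min\{a_G,\,2t_*+4\eta-a_G\}.
\]
On $\partial O\cap G$ we have $\theta=t_*\le a_j$, so the boundary hypothesis holds there. On $\partial O\cap\partial G$ it follows from \eqref{bdry} and \eqref{source}. We conclude that $u_j=0$ on the level set $\{x\in G:a_G=t_*+2\eta\}$ for $t\le t_*+2\eta$.

Next consider $O_j=\Omega_j\setminus\ov G_2$. A point of $\partial O_j$ lies on this level set, or on $\partial\Omega_j$, or on $\partial G\cap\ov G_4$. In the last two cases $u_j=\psi$ there for $t<t_*+2\eta$, and $\psi$ vanishes at these times by \eqref{source}. Lemma \ref{speed} with constant $\theta$ gives $u_j=0$ in $O_j$ for $t\le t_*+2\eta$.

Finally, $S_j$ lies in the closure of $\Omega_j\setminus\ov\Omega_{3-j}$, which is contained in $O_j$. Corollary \ref{arrival}(ii) gives $a_G\ge a_j\ge t_*+2\eta$ on $S_j$, for $j=1,2$. This contradicts the definition of $t_*$.

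\medskip\noindent\textbf{Conclusion.} In both cases $\Omega_1=\Omega_2$, so $\dH(\ov\Omega_{1,k},\ov\Omega_{2,k})\to0$. Both hypotheses imply $a_\delta+b_\delta\le T-\delta$ everywhere; for (B) this follows from $b_\delta\le\min\{a_\delta+\ell,D\}$. So Theorem \ref{local} applies at every point of $\partial\Omega_{1,k}$. In the common charts of Remark \ref{compact}, the two graphs therefore differ by at most $C\mu_k^{-m}$. This contradicts \eqref{contra} and proves Theorem \ref{global}.\hfill$\square$

\section{Optimality}\label{s:opt}

\textbf{Proof of Theorem \ref{sharp}(i).}
As in John's example \cite{Jo}, we use the fact that waves of high angular frequency and low time frequency are evanescent. Let $\vartheta$ be the polar angle in the $(x_1,x_2)$ plane. Let $\xi(\omega)\in[0,1]$ be a smooth function of $\omega_1^2+\omega_2^2$ on $S^{n-1}$, which vanishes where this quantity is small and satisfies $\xi(e_1)=1$. For large $k$ put
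\[
\Omega_{j,k}=\{r\omega:1+(-1)^jk^{-m}\xi(\omega)\cos k\vartheta<r<2\},\qquad\Sigma=\cN=\partial B_2.
\]
These domains are of class $\cC^m$ with uniform constants, and their Hausdorff distance is at least $ck^{-m}$. We use inputs $\psi=\psi(t)$ on $\partial B_2$.

For $\operatorname{Re}s=1$ we have $\widehat u_j=\widehat\psi(s)v_j$, where $\Delta v_j=s^2v_j$, with $v_j=1$ on $\partial B_2$ and $v_j=0$ on the inner boundary. The energy estimate gives $\|v_j\|_{H^1}\le C|s|^2$.

Let $v=v_1-v_2$ in the shell $3/2<|x|<2$; it vanishes on $\partial B_2$. The rotation by $\pi/k$ exchanges the two domains, so it changes the sign of $v$. Thus only odd multiples of $k$ occur in the Fourier series of $v$ in $\vartheta$. With $\zeta=\sinh(k(|x|-3/2)/8)$, integration by parts over the shell gives
\[
\frac{k^2}4\int|\zeta v|^2\le\int|\nabla(\zeta v)|^2\le|s|^2\int|\zeta v|^2+\frac{k^2}{64}\int(1+\zeta^2)|v|^2.
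\]
For $|s|\le k/8$ it follows that $\|\zeta v\|_{L^2}\le C|s|^2$. By elliptic regularity near $\partial B_2$,
\[
\|\partial_\nu v\|_{L^2(\partial B_2)}\le C|s|^2\|v\|_{L^2(7/4<|x|<2)}\le
\begin{cases}C|s|^4e^{-k/32},&|s|\le k/8,\\ C|s|^4,&|s|>k/8.\end{cases}
\]

Let $J=[k/64]$, let $\pi_J$ be the $J$-fold convolution of the uniform probability density on $[0,1/J]$, and let $\psi_k=c\,\chi*\pi_J$. These nonnegative inputs converge in $C^\infty$ to $c\chi(\cdot-\frac12)$. So i)--iii), (A) and (B) hold with fixed a priori data. For $\operatorname{Re}s=1$ we have $|\widehat\pi_J(s)|\le\min\{1,(2J/|s|)^J\}$, which is at most $4^{-J}$ when $|s|>k/8$. By Plancherel's theorem, \eqref{error} holds with $\varepsilon_k=e^{-ck}$ for large $k$. This proves the first assertion.

For the second, take a nonzero smooth $\psi\ge0$, supported in $[0,1]$, that belongs to every Gevrey class of order larger than $1$ \cite[Theorem 1.3.5]{Ho}. Then $|\widehat\psi(s)|\le C_qe^{-|s|^q}$ on $\operatorname{Re}s=1$ for every $q\in(0,1)$. So \eqref{error} holds with $\varepsilon_k=e^{-c_qk^q}$, and no exponent larger than $m$ is possible.\hfill$\square$

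\medskip
In the next two proofs, the finite speed argument applies to any mollifier supported in $[0,1]$. Its conclusion therefore holds for the unsmoothed fluxes.

\medskip\noindent\textbf{Proof of Theorem \ref{sharp}(ii).}
We may assume that $\psi\not\equiv0$. Choose $B$ so that $\ov B\cap\cN=\emptyset$ and the minima $a',b'$ of $a,b$ over $\ov B\cap\ov\Omega_1$ satisfy $a'+b'>T$. A curve from a source point in either domain lies in $\ov\Omega_1$ until it first meets $\ov B$. By Corollary \ref{arrival}(i), both solutions vanish in $\ov B$ for $t\le a'$. Lemma \ref{speed} now applies to $u_1-u_2$ in $\Omega_1\setminus\ov B$, with $\theta=T-b$. Since $b=0$ on $\Sigma$, the fluxes agree for $t<T$.\hfill$\square$

\medskip\noindent\textbf{Proof of Theorem \ref{sharp}(iii).}
Let $\eta>0$ be small, $\Omega_1=\{\eta<|x|<1+\eta\}\subset\R^3$ and $\cN=\partial\Omega_1$. Let $f$ be smooth, zero for $t\le0$ and positive for $t>0$. Up to a normalizing factor, let $\psi$ be the boundary value of
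\[
u_1(x,t)=\frac{f(t+|x|-2)-f(t-|x|)}{|x|}.
\]
This wave vanishes on the unit sphere, and $a(x)=\min\{|x|,2-|x|\}\le1$. Let $\Sigma$ be the cap of radius $\eta$ about the north pole of the outer sphere. Then $b\le2+C\eta$, so $T_*<4=:T$.

Let $\Gamma$ be the cap of radius $\eta$ about the south pole of the unit sphere. Let $\Omega_2$ be obtained from $\Omega_1$ by removing a smooth closed bowl, contained in $\{1/2\le|x|\le1\}$, whose boundary contains $\partial B_1\setminus\Gamma$ and whose opening lies in $\Gamma$. This domain is connected.

On the boundary of $O=\{1<|x|<1+\eta\}$, the difference $u_1-u_2$ vanishes outside $\Gamma$. It also vanishes on $\Gamma$ for $t\le1$, because the arrival time in $\Omega_2$ is at least $a$. Apply Lemma \ref{speed} with $\theta=1+d_O(\Gamma,\cdot)$. Near $\Sigma$ we have $\theta\ge1+\pi-C\eta>4$, so the fluxes coincide for $t<T$.\hfill$\square$

\section{Appendix}

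\subsection{Proof of Lemma \ref{carleman}}\label{ss:carl}

We may assume that $U$ is real. Put
\[
v=e^{\lambda\varphi}U,\quad p=Y\cdot\nabla\varphi,\quad Q=\tA\nabla v\cdot\nabla v,\quad f=\operatorname{tr}(\tA\nabla^2\varphi)+2\gamma.
\]
Then
\[
e^{\lambda\varphi}(P-c_*)U=\mathcal S+\lambda\mathcal M+\lambda(f-\dv Y)v,
\]
where $\mathcal S=Pv+(\lambda^2p-c_*)v$ and $\mathcal M=-2Y\cdot\nabla v-fv$.

Let $\mathcal E$ denote any quantity bounded by $C(n,\Lambda)|\nabla\tA||\nabla\varphi|$. We have
\[
f-\dv Y=2\gamma+\mathcal E,\qquad Y\cdot\nabla p=2\nabla^2\varphi(Y,Y)+\mathcal Ep,
\]
and Rellich's identity reads
\begin{align*}
-2(Pv)\,Y\cdot\nabla v={}&\dv\big(QY-2(Y\cdot\nabla v)\tA\nabla v\big)\\
&+2\nabla^2\varphi(\tA\nabla v,\tA\nabla v)-(\dv Y)Q+\mathcal EQ.
\end{align*}
The vector field under the divergence is continuous up to the boundary and has integrable divergence, so the divergence theorem applies. Since $v=0$ on $\partial\cO$, its normal component there is $-(Y\cdot\nu)Q\ge0$. Integrating the remaining terms by parts, we get
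\begin{align*}
\int\mathcal S\mathcal M\ge{}&\int\Big(2\nabla^2\varphi(\tA\nabla v,\tA\nabla v)+(2\gamma+\mathcal E)Q+v\,\tA\nabla v\cdot\nabla f\Big)\\
&+\int\Big(\lambda^2\big[2\nabla^2\varphi(Y,Y)-(2\gamma+\mathcal E)p\big]+c_*(2\gamma+\mathcal E)\Big)v^2.
\end{align*}

If $c_0$ is small, \eqref{H3} gives $|\mathcal E|\le\sigma\gamma$. Conditions \eqref{H1} and \eqref{H3} give $|\nabla f|\le C\gamma/R$. Hence, by \eqref{H2}, for $\lambda R$ large,
\[
\int\mathcal S\mathcal M\ge\int\gamma\Big(\sigma(Q+\lambda^2pv^2)-\frac CR|v||\nabla v|\Big)\ge c\lambda^2\int\gamma v^2.
\]
On the other hand,
\[
2\lambda\int\mathcal S\mathcal M\le\int(\mathcal S+\lambda\mathcal M)^2\le2\int e^{2\lambda\varphi}|(P-c_*)U|^2+C\lambda^2\int\gamma^2v^2.
\]
Since $\gamma\le K/R$, the last term is absorbed when $\lambda R$ is large.\hfill$\square$

\subsection{Proof of Lemma \ref{FBI}}\label{ss:FBI}

Write $f=f_0+f_1$, where $f_0$ is the restriction of $f$ to $t<\theta$. The required bound for $\cF_\lambda f_1$ follows directly from the Gaussian integral. We may therefore assume that $\theta>0$ and consider $f_0$.

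Since $|\widehat f_1(s)|\le Ce^{-\theta s}$ for $s\ge2$, the entire function $F(s)=e^{\theta s}\widehat f_0(s)$ is bounded by $C$ on $[0,S]$. It also satisfies $|F(s)|\le Ce^{\theta\operatorname{Re}s}$ for $\operatorname{Re}s\ge0$. In the quarter disc $\{|s|<S,\ \operatorname{Re}s>0,\ \operatorname{Im}s>0\}$, the harmonic measure of the arc is
\[
\frac2\pi\arg\frac{1+(s/S)^2}{1-(s/S)^2}\le2\frac{|s|^2}{S^2}.
\]
The maximum principle in this quarter disc and in its conjugate gives
\[
|\widehat f_0(s)|\le C\exp\big(-\theta\operatorname{Re}s+2T_0|s|^2/S\big)\qquad(\operatorname{Re}s\ge0);
\]
for $|s|\ge S$ this bound is trivial. By hypothesis, $2T_0/S\le\eta/(4\lambda)$.

With $s=\sigma+i\omega$, Fourier inversion gives
\[
\cF_\lambda f_0(t+iy)=\frac1{2\pi}\int_\R e^{s(t+iy)+s^2/2\lambda}\widehat f_0(s)\,d\omega.
\]
For $\sigma=\lambda(\theta-t)_+$, the modulus of the integrand is at most
\[
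C\exp\Big(-\frac\lambda2\Big(1-\frac\eta2\Big)(\theta-t)_+^2-\omega y-\Big(1-\frac\eta2\Big)\frac{\omega^2}{2\lambda}\Big).
\]
Integrating in $\omega$ and using $(1-\eta/2)^{-1}\le1+\eta$ completes the proof.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AE} V. Adolfsson, L. Escauriaza, $C^{1,\alpha}$ domains and unique continuation at the boundary, Comm. Pure Appl. Math. 50 (1997), 935--969.

\bibitem{ABRV} G. Alessandrini, E. Beretta, E. Rosset, S. Vessella, Optimal stability for inverse elliptic boundary value problems with unknown boundaries, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 29 (2000), 755--806.

\bibitem{BKL} R. Bosi, Y. Kurylev, M. Lassas, Stability of the unique continuation for the wave operator via Tataru inequality and applications, J. Differential Equations 260 (2016), 6451--6492.

\bibitem{BLOS} L. Busch, M. Lassas, L. Oksanen, M. Salo, On exponential instability of an inverse problem for the wave equation, arXiv:2506.23559.

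\bibitem{DR} M. Di Cristo, L. Rondi, Examples of exponential instability for elliptic inverse problems, arXiv:math/0303126.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

\bibitem{Ik} M. Ikehata, The enclosure method for inverse obstacle scattering problems with dynamical data over a finite time interval: III. Sound-soft obstacle and bistatic data, arXiv:1302.2389.

\bibitem{Is} V. Isakov, On uniqueness of obstacles and boundary conditions from restricted dynamical and scattering data, Inverse Probl. Imaging 2 (2008), 151--165.

\bibitem{Jo} F. John, Continuous dependence on data for solutions of partial differential equations with a prescribed bound, Comm. Pure Appl. Math. 13 (1960), 551--585.

\bibitem{LL} C. Laurent, M. L\'eautaud, Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves, J. Eur. Math. Soc. 21 (2019), 957--1069.

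\bibitem{Le} G. Lebeau, Un probl\`eme d'unicit\'e forte pour l'\'equation des ondes, Comm. Partial Differential Equations 24 (1999), 777--783.

\bibitem{Ok} L. Oksanen, Inverse obstacle problem for the non-stationary wave equation with an unknown background, arXiv:1106.3204.

\bibitem{Ro} L. Robbiano, Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des solutions des probl\`emes hyperboliques, Comm. Partial Differential Equations 16 (1991), 789--800.

\bibitem{RZ} L. Robbiano, C. Zuily, Uniqueness in the Cauchy problem for operators with partially holomorphic coefficients, Invent. Math. 131 (1998), 493--539.

\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.

\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential Equations 20 (1995), 855--884.

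\bibitem{V1} S. Vessella, Stability estimates for an inverse hyperbolic initial boundary value problem with unknown boundaries, SIAM J. Math. Anal. 47 (2015), 1419--1457; we refer to arXiv:1407.0670.

\bibitem{V2} S. Vessella, Quantitative estimates of strong unique continuation for anisotropic wave equations, arXiv:1406.7798.

\end{thebibliography}
\end{document}
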